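\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{The multicolor Tur\'an number of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Triple systems $H_1,\dots,H_k$ on a common set of points contain a rainbow Fano plane if some seven triples, taken from seven different systems, form a Fano plane. We prove that for every $n\ge 7$ and $k\ge 8$, a collection of $k$ triple systems on $n$ points without a rainbow Fano plane has at most
$$k\cdot\frac{n-2}{2}\left\lfloor\frac{n^2}{4}\right\rfloor$$
triples in total. For $n\ge 8$, equality holds only for $k$ copies of the balanced complete bipartite triple system. This determines the multicolor Tur\'an number of the Fano plane for all $n$ and $k$, and confirms a conjecture of Cheng, Gerbner and Zhang for the Fano plane. We also show that their conjecture is false in general.
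\end{abstract}

\section{Introduction}

Hilton \cite{H} and Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV} initiated the following variant of the Tur\'an problem. Let $H_1,\dots,H_k$ be $r$-uniform hypergraphs on the same $n$ vertices. A copy of a hypergraph $G$ is {\em rainbow} if its edges can be assigned distinct indices $i$, with each edge belonging to the corresponding $H_i$. The {\em multicolor Tur\'an number} $\ex_k(n,G)$ is the maximum of $\sum_i|H_i|$ over collections with no rainbow $G$. If $G$ has $\ell\le k$ edges, there are two obvious constructions. We can take $\ell-1$ complete hypergraphs and leave the others empty, or take $k$ copies of a $G$-free hypergraph with the largest possible number $\ex(n,G)$ of edges.

For complete graphs and large $n$, one of these two is optimal \cite{KSSV}. Color-critical graphs were studied further by Chakraborti, Kim, Lee, Liu and Seo \cite{CKLLS} and by Li, Ma and Zheng \cite{LMZ}. For hypergraphs, Zhao, Wang and Zhou \cite{ZWZ} treated expansions of cliques. Cheng, Gerbner and Zhang \cite{CGZ} treated $r$-partite hypergraphs, the generalized triangle and, for large $k$, expansions of color-critical graphs. Their results for these classes require large $n$.

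Our subject is the Fano plane $F$. Let $B_n$ consist of the triples meeting both classes of a balanced bipartition of $n$ points. It has $b(n)$ triples and misses $\tau(n)$ triples, where
$$\tau(n)=\binom{\lfloor n/2\rfloor}{3}+\binom{\lceil n/2\rceil}{3},\qquad b(n)=\binom n3-\tau(n)=\frac{n-2}{2}\left\lfloor\frac{n^2}{4}\right\rfloor .$$
S\'os conjectured that $\ex(n,F)=b(n)$. De Caen and F\"uredi \cite{CF} proved this asymptotically. F\"uredi and Simonovits \cite{FS} and, independently, Keevash and Sudakov \cite{KS} proved it for large $n$, and Bellmann and Reiher settled all cases. Let $J_7$ consist of the triples on seven points that do not contain a fixed pair.

\begin{thmA}[\cite{BR}] For $n\ge 7$, $\ex(n,F)=b(n)$. The only extremal system is $B_n$ if $n\ge 8$. For $n=7$ the extremal systems are $B_7$ and $J_7$.
\end{thmA}

The best previous bounds on $\ex_k(n,F)$ follow from Theorem A and the general results of \cite{CGZ}. They give $\ex_k(n,F)\le 6\binom n3+(k-7)b(n)$ for $k\ge 7$, which is sharp for $k=7$. They also give $\ex_k(n,F)=kb(n)$ once $k\ge 6\binom n3-7b(n)+7\sim n^3/8$. For fixed $k\ge 8$ this leaves even the leading term open. We prove that eight colors suffice, {\em for every $n\ge 7$}.

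\begin{theorem}\label{main} For $n\ge 7$ and $k\ge 8$, $\ex_k(n,F)=kb(n)$. The only extremal collections consist of $k$ identical copies of $B_n$ or, if $n=7$, of $J_7$.
\end{theorem}

Since $7b(n)<6\binom n3$ for $n\ge 9$, the condition $k\ge 8$ cannot be relaxed. The complete answer is the following.

\begin{corollary}\label{cor} For all $n\ge 7$ and $k\ge 1$,
$$\ex_k(n,F)=\max\left\{\min\{k,6\}\binom n3,\ kb(n)\right\}.$$
\end{corollary}

Cheng, Gerbner and Zhang \cite[Conjecture 1.8]{CGZ} conjectured that two properties of an $r$-uniform hypergraph $G$ are equivalent. Here $G(1)$ is the family of hypergraphs obtained from $G$ by deleting one edge.
\begin{itemize}
\item (i) There is a $k_0$ such that, for each $k\ge k_0$, $\ex_k(n,G)=k\,\ex(n,G)$ for large $n$.
\item (ii) There is a $c>0$ such that $\ex(n,G(1))\le \ex(n,G)-cn^r$ for large $n$.
\end{itemize}
They observed that (i) implies (ii). So Theorem \ref{main} confirms the conjecture for $F$, with the best possible $k_0$. The general statement, however, fails.

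\begin{theorem}\label{counter} There is a triple system $G$ on seven points that satisfies {\rm (ii)}, while $\ex_k(n,G)\ge k\,\ex(n,G)+\left(\frac29-o(1)\right)\binom n3$ for every fixed $k$.
\end{theorem}

Let $V$ be a set of $n$ vertices. A {\em plane} is any set of seven triples of $V$ forming a copy of $F$, and these triples are its {\em lines}. A {\em deficit function} assigns to each triple $e$ of $V$ a value $d(e)\in\{0,2,3,\dots,8\}$ so that
\begin{equation}\label{star}
\mbox{every plane has, for some $1\le i\le 7$, $i$ lines of deficit at least $9-i$.}
\end{equation}
A triple is {\em full} if its deficit is $0$, a {\em hole} if its deficit is $8$, and {\em partial} otherwise. By (\ref{star}), the full triples form an $F$-free system. A {\em tetrahedron} is a $4$-set whose triples are all full. For $X\subseteq V$, let $d(X)$ be the total deficit of the triples inside $X$. Theorem \ref{main} will follow from the next result.

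\begin{theorem}\label{def} If $n\ge 7$, every deficit function satisfies $d(V)\ge 8\tau(n)$. If equality holds, then there are no partial triples.
\end{theorem}

Passing from colors to multiplicities is a device of \cite{KSSV}. Our induction has the same outline as the one in \cite{BR}: we average when $n$ is even, and for odd $n$ we remove four vertices and study their link multigraph, a method due to \cite{CF}. The main difficulty comes from partial triples. The constant function $d=2$ is asymptotically as good as the bipartite construction, so partial triples cannot be treated as an error term.

\section{Proof of Theorem \ref{main} and its corollary}

We prove Theorem \ref{def} by induction on $n$. The cases $n=7,8,9$ are postponed to Theorem \ref{base}. We start with two consequences of (\ref{star}).

\begin{observation}\label{obs} Let $P$ be a plane with no hole.
\begin{itemize}
\item 1. The lines of $P$ have total deficit at least $14$.
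\item 2. Let $L$ be a line of $P$. Suppose that $d(L)\le 6$, or that all other lines have deficit at most $6$. Then the other six lines have total deficit at least $12$. If the total is exactly $12$, then all six deficits are even.
\end{itemize}
\end{observation}

\begin{proof} In (\ref{star}) we have $i\ge 2$, so $i(9-i)\ge 14$. This gives part 1, and also part 2 when $L$ is not among the $i$ lines. Otherwise the assumption in part 2 forces $i\ge 3$. For $i=3,\dots,7$ the values of $(i-1)(9-i)$ are $12,15,16,15,12$. A total of $12$ thus means that the deficits are $6,6,0,0,0,0$ or $2,2,2,2,2,2$.
\end{proof}

Call a $4$-set $S$ {\em good} if each of its triples has deficit at most $6$. Given a good $S$, for vertices $x,y$ and a set $U$ outside $S$ put
$$\delta(xy)=\sum_{s\in S}d(sxy),\qquad \delta(U)=\sum_{\{x,y\}\subseteq U}\delta(xy).$$

\begin{proposition}\label{four} Let $U$ be a $4$-set disjoint from a good set $S$. Then $\delta(U)\ge 48$, or the two pairs of some perfect matching of $U$ have $\delta$-sum at least $32$.
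\end{proposition}

\begin{proof} Form a $3\times 4$ array whose rows are the perfect matchings of $U$ and whose columns are the elements of $S$. The cell in row $\{xy,x'y'\}$ and column $s$ consists of the triples $sxy$ and $sx'y'$, and its {\em weight} is the sum of their deficits. A cell is {\em blocked} if it contains a hole and {\em free} otherwise.

A {\em transversal} is a set of three cells in different rows and columns. Its six triples and the triple formed by its three columns are the lines of a plane. By Observation \ref{obs}, a transversal of free cells has weight at least $12$, with equality only if its cells have even weights.

Suppose that every row has weight at most $31$ and the array has weight at most $47$. Let $z$ be the number of blocked cells. Then $z\le 5$, no row is completely blocked, and the free cells have total weight at most $47-8z$.

Suppose we put nonnegative coefficients on the free cells, with row sums $1$ and column sums at most $1$. By Birkhoff's theorem this is a convex combination of free transversals, so the corresponding weighted sum is at least $12$. We reach a contradiction in each of four cases.

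\begin{itemize}
\item 1. $z\le 2$. Give equal coefficients to the free cells of each row. Column sums are at most $\max\{\frac12+\frac14+\frac14,\ \frac13+\frac13+\frac14\}=1$. A row of weight $R\le 31$ with $j$ blocked cells contributes at most $(R-8j)/(4-j)\le R/4$. The weighted sum is at most $47/4<12$.

\item 2. $z=5$. Each row has a free cell, any two rows have at least three, and there are seven in all. By Hall's theorem there is a free transversal, and its weight is at most $7$.

\item 3. $z\in\{3,4\}$ and no row has three blocked cells. We choose two free cells in each row so that no column is chosen three times. Treat last a row with the fewest blocked cells; it has at most one. If it has none, any choice in the first two rows can be completed. If it has one, then one of the first two rows also has three free cells. So the first two rows can be given different pairs of columns, and again the choice can be completed. With coefficient $\frac12$ on the chosen cells, the weighted sum is at most $23/2<12$.

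\item 4. $z\in\{3,4\}$ and some row has three blocked cells. The fourth cell of this row has weight $t\le 7$. The six cells outside its row and column split into three pairs, each completing it to a transversal. If $z=4$, at least two of these pairs are free, so some free transversal has weight at most $t+(15-t)/2\le 11$. If $z=3$, all three are free, and some free transversal has weight at most $t+\lfloor(23-t)/3\rfloor$. This is at most $11$ unless $t=7$, when it is $12$ and one cell has odd weight.\qedhere
\end{itemize}
\end{proof}

When all deficits are $0$ or $8$, the next lemma is the multigraph bound used in \cite{FS} and \cite{BR}; see also F\"uredi and K\"undgen \cite{FK}.

\begin{lemma}\label{link} Let $U$ be a set of $m\ge 4$ vertices disjoint from a good set $S$. Then
$$\delta(U)\ge\left\{\begin{array}{ll}4m(m-2)&\mbox{if $m$ is even,}\\ 4(m-1)^2&\mbox{if $m$ is odd.}\end{array}\right.$$
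\end{lemma}

\begin{proof} Put $\omega(xy)=8-\delta(xy)\le 8$, and let $\omega(X)$ be the sum of $\omega$ over the pairs of $X$. We must show that $\omega(U)\le 8\lfloor m/2\rfloor$. By Proposition \ref{four}, each $4$-set $X\subseteq U$ has $\omega(X)\le 0$ or contains a {\em negative matching}, that is, two disjoint pairs with $\omega$-sum at most $-16$. In both cases $\omega(X)\le 16$, which settles $m=4$.

Let $m=5$. If at most three $4$-subsets contain a negative matching, then summing over all five gives $3\omega(U)\le 48$. Otherwise there are four negative matchings. They are edges of the Petersen graph on the pairs of $U$, which is cubic and triangle-free, so two of them have no pair in common. Hence $\omega(U)\le -32+6\cdot 8=16$.

We continue by induction. For even $m\ge 6$, summing over the $(m-1)$-subsets gives $(m-2)\omega(U)\le m\cdot 4(m-2)$, as required. Let $m\ge 7$ be odd and suppose that $\omega(U)>4(m-1)$. Subsets of size $m-2$ or $m-3$ have $\omega$-sum at most $4(m-3)$. Therefore
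\begin{equation}\label{meet}
\mbox{the pairs meeting any given $2$-set or $3$-set have $\omega$-sum greater than $8$.}
\end{equation}
Let $M\le 8$ be the maximum of $\omega$ on pairs. Applying (\ref{meet}) to a pair attaining $M$, we find a triangle with $\omega$-sum greater than $M$. Choose a triangle $T=\{u,v,y\}$ with $t=\omega(T)$ maximal, and label it so that
$$p=\omega(uv)\ \ge\ q=\omega(vy)\ \ge\ r=\omega(uy).$$
Since $t>M\ge p$, we have $q+r>0$ and $q>0$. For $z\in U\setminus T$ write $A=\omega(zu)$, $B=\omega(zv)$, $C=\omega(zy)$. The maximality of $t$ gives
$$A+B\le q+r,\qquad B+C\le p+r,\qquad A+C\le p+q.$$
Proposition \ref{four}, applied to $T\cup\{z\}$, leaves four alternatives:
$${\rm (a)}\ A+B+C\le -t,\quad {\rm (b)}\ B\le -16-r,\quad {\rm (c)}\ C\le -16-p,\quad {\rm (d)}\ A\le -16-q.$$

\begin{itemize}
\item 1. $r\ge q/3$. Then $r>0$, and each alternative gives $A+B+C\le -r$. As $m-3\ge 4$, the pairs meeting $T$ have $\omega$-sum at most $t-4r=p+q-3r\le 8$. This contradicts (\ref{meet}).

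\item 2. $r<q/3$. We claim that $\varphi=A+2B+C$ is at most $\min\{0,(8-t)/2\}$. In case (a), $\varphi\le M-t$, which is enough since $M<t$ and $M\le 8$. In the other cases it suffices to show that $\varphi\le -(q+r)/2$, because $q+r>0$ and $q+r\ge t-8$. In case (b),
$$\varphi+\frac{q+r}{2}\le p+\frac32(q-r)-32\le 0,$$
since $q-r<2q\le 16$. In case (c), $\varphi\le (-16-p)+(q+r)+8\le r-q$. In case (d), $\varphi\le(-16-q)+(p+r)+8\le r-q$. Finally, $r-q\le -(q+r)/2$, which proves the claim.

Now add the sums in (\ref{meet}) for $\{u,v\}$ and for $\{v,y\}$. We get
$$16<2t+\sum_{z\in U\setminus T}\varphi\le 2t+4\min\{0,(8-t)/2\}\le 16,$$
a contradiction.\qedhere
\end{itemize}
\end{proof}

\noindent{\bf Proof of Theorem \ref{def}.} Let $n\ge 10$ and assume the theorem for all smaller orders that are at least $7$. If $n$ is even, then
$$(n-3)\,d(V)=\sum_{x\in V}d(V\setminus\{x\})\ge 8n\,\tau(n-1)=8(n-3)\,\tau(n).$$
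If equality holds, then no $(n-1)$-set contains a partial triple, and we are done.

So let $n\ge 11$ be odd and assume that $d(V)\le 8\tau(n)$. There is a good $4$-set. Otherwise every $5$-set contains at least three triples of deficit at least $7$, and $d(V)\ge 7\cdot\frac3{10}\binom n3>2\binom n3>8\tau(n)$.

Choose a good $S$ with $\alpha=d(S)$ minimal. Put $W=V\setminus S$ and $m=n-4\ge 7$. For $x\in W$, let $a(x)$ be the total deficit of the six triples $ss'x$ with $s,s'\in S$. By induction $d(W)\ge 8\tau(m)$. Since $8\tau(n)-8\tau(m)=4m^2+4$, the triples meeting $S$ satisfy
\begin{equation}\label{count}
\alpha+\sum_{x\in W}a(x)+\delta(W)\le 4m^2+4.
\end{equation}

\begin{lemma}\label{eight} Every $x\in W$ has $a(x)\ge 8$.
\end{lemma}

\begin{proof} Suppose that $a(u)\le 7$. Call the situation {\em exceptional} if one of the six triples $ss'u$ has deficit $7$. We first show that
\begin{equation}\label{alpha}
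\alpha\le 4,\mbox{ and $\alpha=0$ in the exceptional case.}
\end{equation}
In the non-exceptional case all five $4$-subsets of $S\cup\{u\}$ are good. Hence $2(\alpha+a(u))\ge 5\alpha$, and $\alpha\le 4$. In the exceptional case let $d(ss'u)=7$, so that the other five triples are full. Replacing $s$ by $u$ in $S$ gives a good set of total deficit $d(S\setminus\{s\})$, and similarly for $s'$. Thus $2\alpha\le d(S\setminus\{s\})+d(S\setminus\{s'\})\le\alpha$, proving (\ref{alpha}).

Next we select two further vertices. Put $\beta=\alpha+a(u)$ and choose $v\in W\setminus\{u\}$ minimizing $g=a(v)+\delta(uv)$. Put $\gamma=\beta+g$ and choose $w\in W\setminus\{u,v\}$ minimizing $h=a(w)+\delta(uw)+\delta(vw)$. Apply Lemma \ref{link} to $W\setminus\{u\}$ and to $W\setminus\{u,v\}$. Then (\ref{count}) gives
$$\beta+(m-1)g+4(m-1)(m-3)\le 4m^2+4,\qquad \gamma+(m-2)h+4(m-3)^2\le 4m^2+4,$$
that is,
$$g\le 16+\frac{8-\beta}{m-1},\qquad h\le 24+\frac{16-\gamma}{m-2}.$$
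Hence $g\le 17$, with equality only if $\beta\le 2$, and $h\le 27$. If $\gamma\le 16$, then $\gamma+h\le 40$, so $\alpha+g+h\le 40-a(u)$. If $\gamma>16$, then $h\le 23$. Here $\alpha+g\le 20$ by (\ref{alpha}), and $\alpha+g\le 16$ in the exceptional case. Consequently
\begin{equation}\label{budget}
\alpha+g+h\le 43,\mbox{ and $\alpha+g+h\le 39$ in the exceptional case.}
\end{equation}

The left side of (\ref{budget}) is the total deficit of $28$ triples, which we call {\em counted}. Four lie in $S$, ten contribute to $g$, and fourteen contribute to $h$. A counted triple is {\em dead} if it is a hole, or if its deficit is $7$ and we are in the exceptional case. No triple of $S$ is dead. At most two of the ten and at most three of the fourteen are dead. Let $j\le 5$ be the number of dead triples, and let $R$ be the total deficit of the other counted triples. By (\ref{budget}),
\begin{equation}\label{R}
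R\le 43-8j\ \mbox{ if $j\le 4$},\qquad R\le 4\ \mbox{ if $j=5$}.
\end{equation}

Each ordering $(s_0,s_1,s_2,s_3)$ of $S$ gives a plane $P(s_0,s_1,s_2,s_3)$ with lines
$$s_0s_1u;\qquad s_1s_2s_3,\quad s_0s_2v,\quad s_3uv,\quad s_0s_3w,\quad s_1vw,\quad s_2uw.$$
All lines but the first are counted. A counted triple lies in at most six of these $24$ planes, and a triple $ss'v$ or $ss'w$ lies in four. Call one of these planes {\em alive} if it has no dead line. Observation \ref{obs} with $L=s_0s_1u$ shows that
\begin{equation}\label{twelve}
\mbox{the counted lines of an alive plane have total deficit at least $12$.}
\end{equation}
We get a contradiction in four steps.

\begin{itemize}
\item {\em 1. We have $j\le 4$.}

Suppose that $j=5$. The planes form twelve pairs $P(s_0,s_1,s_2,s_3)$, $P(s_3,s_1,s_2,s_0)$, and the two planes of a pair have the same lines through $w$. The three dead triples through $w$ affect at most nine pairs.

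The remaining lines through $v$ are $s_0s_2v,\,s_3uv$ in the first plane and $s_3s_2v,\,s_0uv$ in the second. Suppose that each plane contains one of the other two dead triples. Then these two triples determine either the set $\{s_0,s_3\}$, or $s_2$ and one element of $\{s_0,s_3\}$. So this happens for at most two pairs. As $9+2<12$, there is an alive plane, contradicting (\ref{R}) and (\ref{twelve}).

\item {\em 2. Arrange the triples $suv,suw,svw$ with $s\in S$ in a $3\times 4$ array, with rows $uv,uw,vw$ and columns $s$. Then $j\ge 2$, and the dead triples all lie in one row or in one column of this array.}

Identify $S$ with $\mathbb Z_4$ in any way. The four planes $P(t,t+2,t+1,t+3)$, $t\in\mathbb Z_4$, have pairwise no counted line in common. If $j'\le j$ of them are not alive, then $12(4-j')\le R\le 43-8j$. This forces $j\ge 2$. It also forces $j'=j$, since $j'\le j-1$ would give $4j\ge 17$. Thus, for every identification, each dead triple lies in one of the four planes, and no two lie in the same one.

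The triples $ss'v$ and $ss'w$ lie in none of the four planes when $s-s'=2$. So all dead triples are in the array. Two triples in different rows and different columns lie in a common plane, and each of the $24$ planes occurs for some identification. So any two dead triples share a row or a column, and the statement follows.

\item {\em 3. The dead triples do not lie in one column.}

Suppose they lie in column $s_0$. The planes $P(s_0,s_1,s_2,s_3)$, $P(s_0,s_2,s_3,s_1)$, $P(s_0,s_3,s_1,s_2)$ are alive. The only counted line shared by any two of them is $s_1s_2s_3$, whose deficit is at most $4$. By (\ref{twelve}) and (\ref{R}), $36\le R+8\le 35$, a contradiction.

\item {\em 4. The dead triples do not lie in one row.}

Suppose they do. The row has total deficit at most $27$. Hence $j\in\{2,3\}$, and the other triples of the row have total deficit $\rho\le 27-7j$. The row corresponds to one of the positions $s_1,s_2,s_3$. A plane is alive exactly when this position holds one of the $4-j$ columns without a dead triple. So there are $6(4-j)$ alive planes, and each non-dead triple of the row lies in six of them. Every counted triple outside the row lies in at most four of them if $j=2$, and in at most two if $j=3$. The average total deficit of the counted lines of an alive plane is therefore at most
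$$\frac{\rho}{2}+\frac{R-\rho}{3}\le\frac{27}{3}+\frac{13}{6}<12\qquad\mbox{if $j=2$},$$
$$\rho+\frac{R-\rho}{3}\le\frac{19}{3}+\frac{2\cdot 6}{3}<12\qquad\mbox{if $j=3$}.$$
This contradicts (\ref{twelve}).\qedhere
\end{itemize}
\end{proof}

By Lemmas \ref{link} and \ref{eight}, the left side of (\ref{count}) is at least $\alpha+8m+4(m-1)^2=\alpha+4m^2+4$. Hence $\alpha=0$, $d(W)=8\tau(m)$ and $d(V)=8\tau(n)$. This proves the inequality of the theorem.

It remains to exclude partial triples. As $\alpha=0$, tetrahedra exist, and any tetrahedron can serve as $S$. By induction $W$ has no partial triple, so a partial triple meets every tetrahedron. Moreover $W$ has exactly $b(m)$ full triples, and by Theorem A they form $B_m$ or $J_7$.

The tetrahedra of $B_m$ are the sets with two vertices in each class. Those of $J_7$ are the $4$-sets not containing the fixed pair. In both systems every vertex is avoided by some tetrahedron, and for any two vertices some tetrahedron contains both or neither.

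By the first property, a partial triple has two vertices in $W$ and one in $S$. Since $S$ was arbitrary, it meets every tetrahedron in exactly one vertex. This contradicts the second property, applied to its two vertices in $W$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} The stated collections show that $\ex_k(n,F)\ge kb(n)$. Let $H_1,\dots,H_k$ have no rainbow $F$, and let $\mu(e)$ be the number of systems containing the triple $e$. Define $d(e)=8-\mu(e)$ if $\mu(e)\le 6$, and $d(e)=0$ otherwise.

List the lines of a plane in increasing order of $\mu$. If the $i$-th line had $\mu\ge i$ for every $i$, we could choose distinct representatives greedily and get a rainbow $F$. So for some $i$ the first $i$ lines have $\mu\le i-1$, and (\ref{star}) holds.

A full triple has $\mu(e)\le k=8-d(e)+(k-8)$, and every other triple has $\mu(e)=8-d(e)$. By Theorem A there are at most $b(n)$ full triples. Theorem \ref{def} now gives
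$$\sum_{i=1}^k|H_i|=\sum_e\mu(e)\le 8\binom n3-d(V)+(k-8)b(n)\le kb(n).$$
If equality holds, there are no partial triples and every full triple has $\mu=k$. Then all the $H_i$ are equal to the same $F$-free system with $b(n)$ triples, and Theorem A applies. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} Both lower bounds come from the constructions in the Introduction. The upper bound is trivial for $k\le 6$, and it is Theorem \ref{main} for $k\ge 8$. For $k=7$ we repeat the averaging argument of \cite{CGZ}. As above, for some $i$ the sum of $\mu$ over the lines of a plane is at most $i(i-1)+7(7-i)\le 42$. Every triple lies in the same number of planes, so $\sum_e\mu(e)\le 6\binom n3$. \qed

\section{The base of the induction}

Lemma \ref{eight} needs $n\ge 11$. The smaller cases are handled by counting planes.

\begin{theorem}\label{base} Theorem \ref{def} holds for $n=7,8,9$.
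\end{theorem}

\begin{proof}
{\bf I. $n=7,8$.} By Observation \ref{obs}, every plane has total deficit at least $8$, with equality only if it has one hole and six full lines. Averaging over all planes gives $d(V)\ge\frac87\binom n3$. This is $40=8\tau(7)$ for $n=7$ and $64=8\tau(8)$ for $n=8$. If equality holds, no line of any plane is partial.

\smallskip
\noindent{\bf II. $n=9$.} Assume that $d(V)\le 8\tau(9)=112$. Let $z$ be the number of holes and $p\le 112-8z$ the total deficit of the partial triples. If $z=14$, then $p=0$ and we are done. We exclude $z\le 13$.

There are $30\binom97=1080$ planes. Each triple lies in $90$ of them. Two distinct triples lie in $2\binom42=12$ common planes if they meet in exactly one vertex, and in none otherwise. The number $N$ of planes without a hole is at least $90(12-z)$.

\begin{itemize}
\item 1. $z\le 9$. Observation \ref{obs} gives $14N\le 90p$. Thus $14(12-z)\le 112-8z$, which is false for $z\le 9$.

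\item 2. $z\in\{10,11\}$. In a plane without a hole, the sum of $d(e)d(e')$ over the pairs of lines is at least $\binom i2(9-i)^2\ge 49$, where $2\le i\le 7$ comes from (\ref{star}). Hence $49N\le 12\cdot p^2/2$. For $z=10$ this implies $49\cdot 180\le 6\cdot 32^2$, and for $z=11$ it implies $49\cdot 90\le 6\cdot 24^2$. Both are false.

\item 3. $z\in\{12,13\}$. By Theorem A, any $13$ triples are avoided by some plane. So there is a plane $P$ without a hole, whence $p\ge 14$, $z=12$ and $p\le 16$. As $i(9-i)\le 16$, a plane without a hole has either two lines of deficit $7$ or seven partial lines.

Pick one of these two or seven lines of $P$, and take a plane $P'$ avoiding it and all the holes. If both planes are of the first kind, then $p\ge 3\cdot 7$. If both are of the second kind, then $p\ge 9\cdot 2$, since six lines of a plane determine the seventh. Otherwise $p\ge 2\cdot 7+5\cdot 2$. Each case contradicts $p\le 16$.\qedhere
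\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{counter}}

Take disjoint sets $A,B,C$ of sizes $3,2,2$. Let $G$ consist of the twelve triples meeting all three sets, together with the triple $A$.

F\"uredi, Pikhurko and Simonovits \cite{FPS} proved that $F_{3,2}=\{abc,ade,bde,cde\}$ has Tur\'an density $4/9$. Blowing up vertices does not change the Tur\'an density (see \cite{K}). Since $G$ arises from $F_{3,2}$ by doubling $d$ and $e$, we have $\ex(n,G)=(\frac49+o(1))\binom n3$. Deleting the triple $A$ leaves a $3$-partite system, so $\ex(n,G(1))=o(n^3)$ by a theorem of Erd\H os \cite{E}. Thus (ii) holds.

Fix a set $Y$ of $\lfloor n/3\rfloor$ vertices. Let each of $H_1,\dots,H_{k-1}$ consist of the triples with exactly one vertex in $Y$, and let $H_k$ consist of the triples with one or two vertices in $Y$. Then
$$\sum_{i=1}^k|H_i|=\left(\frac{4k}{9}+\frac29+o(1)\right)\binom n3 .$$

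Suppose there is a rainbow $G$. All its triples but at most one have exactly one vertex in $Y$. Let $x,x'$ lie in the same set among $A,B,C$. There are at least four pairs $yz$ with one vertex in each of the other two sets. For one of them, both $xyz$ and $x'yz$ have exactly one vertex in $Y$. Hence $x\in Y$ if and only if $x'\in Y$. In particular the triple $A$ has zero or three vertices in $Y$, so it belongs to no $H_i$, a contradiction. \qed

\end{document}
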